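\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Denseness without zero density estimates]{On the denseness of iterated
integrals of the logarithm of the Riemann zeta-function: a proof without zero
density estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Endo and Inoue proved that the iterated integrals of $\log\zeta(s)$ along
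horizontal lines take a dense set of values on each line $\Re s=\s$ with
$1/2\le\s<1$. They deduced that, for $m\ge2$, the $m$-fold integral along the
critical line has dense image exactly when the Riemann Hypothesis holds. Their
proof rests on an explicit formula and on Selberg's zero density theorem. We
give a short proof of both of their theorems in which these tools are replaced
by Jensen's formula on discs tangent to the critical line.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of results}}

This paper concerns the values taken by iterated integrals of $\log\zeta(s)$,
where $\zeta(s)$ is the Riemann zeta-function. The model for all results of this
kind is the following.

\begin{theorem*}[Bohr and Courant \cite{BC1914}, Bohr \cite{B1916}]
If $1/2<\s\le1$, then each of the functions $t\mapsto\zeta(\s+it)$ and
$t\mapsto\log\zeta(\s+it)$ has dense image in $\CC$.
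\end{theorem*}

The case $\s=1/2$ is open. Endo and Inoue \cite{EI2021} found that the critical
line becomes accessible once $\log\zeta(s)$ is integrated. To state their result,
we write $\rho=\beta+i\gamma$ for the nontrivial zeros of $\zeta(s)$, counted
with multiplicity, and we fix the branch as in \cite{I2019}. If $t>0$ is not an
ordinate $\gamma$, then $\log\zeta(\s+it)$ is obtained by horizontal continuation
from the value $0$ at $\s=+\infty$. At $t=0$ we take the limit from above, and at
$t=\gamma>0$ the limit from below. Put $\eta_0=\log\zeta$ and, for $m\ge1$,
\begin{gather*}
\eta_m(\s+it)=\int_0^t\eta_{m-1}(\s+iu)\,du+c_m(\s),\\
c_m(\s)=\frac{i^m}{(m-1)!}\int_\s^\infty(\alpha-\s)^{m-1}\log\zeta(\alpha)\,d\alpha.
\end{gather*}

\begin{theorem}[Endo and Inoue]\label{T1}
Let $1/2\le\s<1$. If only finitely many zeros satisfy $\beta>\s$, then the values
\[
\int_0^t\log\zeta(\s+iu)\,du,\qquad t\ge0,
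\]
are dense in $\CC$. Furthermore, for every integer $m\ge2$, the two conditions
below are equivalent.
\begin{itemize}
\item[(I)] $\zeta(s)\ne0$ for $\Re s>\s$.
\item[(II)] The values $\eta_m(\s+it)$, $t\ge0$, are dense in $\CC$.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof of this theorem. As in \cite{EI2021}, we
derive it from an unconditional result on horizontal integrals. Put
$\te_0=\log\zeta$ and $\te_m(\s+it)=\int_\s^\infty\te_{m-1}(\alpha+it)\,d\alpha$.
By Fubini's theorem, for $m\ge1$,
\begin{equation}\label{def}
\te_m(\s+it)=\frac1{(m-1)!}\int_\s^\infty(\alpha-\s)^{m-1}\log\zeta(\alpha+it)\,d\alpha.
\end{equation}
In particular, $c_m(\s)=i^m\te_m(\s)$.

\begin{theorem}[Endo and Inoue]\label{T2}
Let $1/2\le\s<1$, $m\ge1$ and $T_0>0$. Then the values $\te_m(\s+it)$,
$t\ge T_0$, are dense in $\CC$.
\end{theorem}

From now on, $1/2\le\s<1$ and $m$ is a positive integer. The two kinds of
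integrals are linked by a form of Littlewood's lemma \cite{L1924}; compare
\cite[Lemma 1]{I2019}. Its proof, which is independent of the rest of the paper,
is included in Section \ref{S5}.

\begin{lemma}\label{LW}
The function $t\mapsto\te_m(\s+it)$ is bounded on every interval $[0,H]$, and for
$t\ge0$,
\[
\int_0^t\te_{m-1}(\s+iu)\,du
=i\te_m(\s+it)-i\te_m(\s)
+\frac{2\pi}{m!}\sum_{\substack{0<\gamma<t\\ \beta>\s}}(\beta-\s)^m.
\]
\end{lemma}

Theorem \ref{T2} comes from two propositions. For a prime $p$, a complex number
$z$ with $|z|=1$, and an integer $X\ge2$, set
\[
g_p(z)=\frac{\Li_{m+1}(p^{-\s}z)}{(\log p)^m}
=\sum_{k=1}^\infty\frac{p^{-k\s}z^k}{k^{m+1}(\log p)^m},
\qquad
P_X(t)=\sum_{p\le X}g_p(p^{-it}).
\]

\begin{proposition}\label{P1}
For every integer $X\ge2$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T|\te_m(\s+it)-P_X(t)|\,dt\ll_m(\log X)^{-1/4}.
\]
\end{proposition}

\begin{proposition}\label{P2}
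For every $a\in\CC$ there are complex numbers $w_p$ with $|w_p|=1$ such that
$\sum_{p\le X}g_p(w_p)\to a$ as $X\to\infty$.
\end{proposition}

The main simplification lies in Proposition \ref{P1}. Its counterpart in
\cite{EI2021} is deduced from Inoue's mean value theorem
\cite[Theorem 5]{I2019}. That theorem depends on an explicit formula for
$\eta_m(s)$ in terms of primes and zeros, and on Selberg's zero density theorem
\cite{S1946}, whose strength is singled out in \cite{EI2021} as the essential
input for $\s=1/2$. The later discrepancy and large deviation theorems of Endo,
Inoue and Mine \cite{EIM2021} and the universality theorem of Endo \cite{E2021}
concern $1/2<\s<1$.

Our proof uses no estimate for the number of zeros. Let
\[
F_X(s)=\zeta(s)\prod_{p\le X}(1-p^{-s}).
\]
The difference $\te_m-P_X$ is a horizontal integral of $\log F_X$. On average
over $t$, Jensen's formula bounds it in terms of the integral of $\log^+|F_X|$
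over the circle $|s-2-it|=3/2$. This circle meets the critical line in just one
point, and the classical mean square bound for $F_X-1$ to the right of the line
is enough to control the integral. The only facts about $\zeta(s)$ and Dirichlet
polynomials that we quote, beyond their most basic properties, are the textbook
estimates \eqref{HL} and \eqref{MV} below.

The other steps also become shorter. Proposition \ref{P2} follows from a greedy
choice of the $w_p$, with no polygon lemma and no prime number theorem. The
implication (II) $\Rightarrow$ (I) needs no pointwise estimate for $\te_m(s)$.

\section{\textbf{Proof of Proposition \ref{P1}}}

We need two lemmas. The first is an integrated form of Backlund's method
\cite{Ba1918}, which bounds an argument by applying Jensen's formula to the real
part of a high power; see \cite{Tr2014} for a modern account. We write
$\log^+x=\max\{\log x,0\}$.

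\begin{lemma}\label{JB}
Let $f$ be holomorphic in a neighborhood of $|z|\le1$, with $f(0)=1$ and without
zeros on $[0,1]$. Let $\arg f$ be the continuous argument on $[0,1]$ with
$\arg f(0)=0$, and put $L=\int_{-\pi}^{\pi}\log^+|f(e^{i\theta})|\,d\theta$. Then
\[
\int_{-\pi}^{\pi}\bigl|\log|f(e^{i\theta})|\bigr|\,d\theta\le2L,
\qquad
\int_0^1|\arg f(r)|\,dr\le L.
\]
\end{lemma}

\begin{proof}
If $h$ is holomorphic near $|z|\le1$, $h(0)=1$, and $n_h(r)$ is the number of its
zeros in $|z|\le r$, then Jensen's formula reads
\begin{equation}\label{Jensen}
2\pi\int_0^1\frac{n_h(r)}r\,dr=\int_{-\pi}^{\pi}\log|h(e^{i\theta})|\,d\theta.
\end{equation}
Taking $h=f$, we see that the integral of $\log|f|$ over the circle is
nonnegative. Since $|\log x|=2\log^+x-\log x$, the first inequality follows.

Next let $k$ be a positive integer, and take
\[
h(z)=\tfrac12\Bigl(f(z)^k+\overline{f(\bar z)}^{\,k}\Bigr).
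\]
On $[0,1]$ this equals $|f|^k\cos(k\arg f)$, so the intermediate value theorem
gives $k|\arg f(r)|\le\pi n_h(r)+\pi/2$. On the circle,
\[
\log|h(e^{i\theta})|\le k\log^+|f(e^{i\theta})|+k\log^+|f(e^{-i\theta})|,
\]
so \eqref{Jensen} gives $\pi\int_0^1n_h(r)\,dr\le kL$. Therefore
$\int_0^1|\arg f(r)|\,dr\le L+\pi/(2k)$. Let $k\to\infty$.
\end{proof}

The second lemma is the mean square estimate underlying Bohr's method, with the
dependence on the abscissa made explicit.

\begin{lemma}\label{MS}
Let $X\ge2$ be an integer and $q=\prod_{p\le X}p$. For $0<\delta\le3$ and
$T\ge8$, we have, with an absolute implied constant,
\[
\frac1T\int_{T/2}^{3T}\bigl|F_X(\tfrac12+\delta+it)-1\bigr|^2dt
\ll\frac{X^{-2\delta}}{\delta}+q^3T^{-\delta/6}.
\]
\end{lemma}

\begin{proof}
We use two standard facts. First, by \cite[Theorem 4.11]{T1986},
\begin{equation}\label{HL}
\zeta(s)=\sum_{n\le x}n^{-s}-\frac{x^{1-s}}{1-s}+O(x^{-\Re s})
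\end{equation}
uniformly for $1/2\le\Re s\le4$, $x\ge1$ and $1\le\Im s\le3x$. Second, for any
interval $J$ of length $|J|$ and any complex numbers $a_n$,
\begin{equation}\label{MV}
\int_J\Bigl|\sum_{n\le N}a_nn^{-it}\Bigr|^2dt\ll\sum_{n\le N}(|J|+n)|a_n|^2;
\end{equation}
see \cite[Corollary 3]{MV1974}.

Let $s=\frac12+\delta+it$ with $T/2\le t\le3T$. For each $d\mid q$, formula
\eqref{HL} with $x=qT/d$ gives
$\zeta(s)=\sum_{n\le qT/d}n^{-s}+O(q^{1/2}T^{-1/2})$. Multiply by $\mu(d)d^{-s}$,
where $\mu$ is the M\"obius function, and sum over $d\mid q$. This yields
\[
F_X(s)=\sum_{\substack{n\le qT\\ (n,q)=1}}n^{-s}+O(q^{3/2}T^{-1/2}).
\]
Every $n\ne1$ in this sum exceeds $X$. By \eqref{MV}, the mean square in the
lemma is therefore
\[
\ll\sum_{n>X}n^{-1-2\delta}+\frac1T\sum_{n\le qT}n^{-2\delta}+\frac{q^3}T.
\]
The first term is at most $X^{-2\delta}/(2\delta)$. Since $\delta/6\le1/2$, the
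second is at most $T^{-1}\int_0^{qT}u^{-\delta/6}du\le2qT^{-\delta/6}$, and the
third is at most $q^3T^{-\delta/6}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Define $\log F_X(s)=\log\zeta(s)-\sum_{p\le X}\sum_{k\ge1}p^{-ks}/k$, and let
$\arg F_X$ be its imaginary part. The Euler product gives
\begin{equation}\label{tail}
|\log F_X(\alpha+it)|\le\sum_{n>X}n^{-\alpha}\le X^{1-\alpha}
\qquad(\alpha\ge2).
\end{equation}
By \eqref{def} and termwise integration,
\[
\te_m(\s+it)-P_X(t)
=\frac1{(m-1)!}\int_\s^\infty(\alpha-\s)^{m-1}\log F_X(\alpha+it)\,d\alpha.
\]
Hence, by \eqref{tail},
\begin{equation}\label{red}
|\te_m(\s+it)-P_X(t)|\ll_mE(t)+\frac1X,
\qquad
E(t)=\int_{1/2}^2|\log F_X(\alpha+it)|\,d\alpha.
\end{equation}

For $|\theta|\le\pi$ put $s_\theta=2-\frac32e^{i\theta}$. Then
$|\Im s_\theta|\le\frac32$ and $\Re s_\theta=\frac12+\delta_\theta$, where
\[
\delta_\theta=3\sin^2(\theta/2),\qquad \theta^2/4\le\delta_\theta\le3.
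\]
If $t\ge2$ is not an ordinate, Lemma \ref{JB} applies to
$f(z)=F_X(2+it-\frac32z)/F_X(2+it)$. As $|\log F_X(2+it)|\le1/X$ by \eqref{tail},
we obtain
\begin{multline}\label{local}
\int_{1/2}^2|\arg F_X(\alpha+it)|\,d\alpha
+\int_{-\pi}^{\pi}\bigl|\log|F_X(s_\theta+it)|\bigr|\,d\theta\\
\ll\int_{-\pi}^{\pi}\log^+|F_X(s_\theta+it)|\,d\theta+\frac1X.
\end{multline}

Here $\log|F_X|$ is controlled on the circle, whereas $E(t)$ involves the radius.
Averaging over $t$ removes this difference. Indeed, let $T\ge8$ and substitute
$\alpha=\Re s_\theta$ with $0\le\theta\le\pi/2$, so that
$d\alpha=\frac32\sin\theta\,d\theta$. The segment $\alpha+i[T,2T]$ is contained in
$s_\theta+i[T-2,2T+2]$, and thus
\begin{multline*}
\int_T^{2T}\!\!\int_{1/2}^2\bigl|\log|F_X(\alpha+it)|\bigr|\,d\alpha\,dt\\
\le\frac32\int_{T-2}^{2T+2}\!\!\int_0^{\pi/2}
\bigl|\log|F_X(s_\theta+it)|\bigr|\,d\theta\,dt.
\end{multline*}
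Integrating \eqref{local} over $T-2\le t\le2T+2$, and noting that then
$T/2\le t+\Im s_\theta\le3T$, we conclude that
\begin{equation}\label{avg}
\frac1T\int_T^{2T}E(t)\,dt
\ll\int_{-\pi}^{\pi}\biggl(\frac1T\int_{T/2}^{3T}
\log^+\bigl|F_X(\tfrac12+\delta_\theta+it)\bigr|\,dt\biggr)d\theta+\frac1X.
\end{equation}

For every complex $w$ we have $\log^+|w|\le\log(1+|w-1|)\le|w-1|^{1/2}$. By
H\"older's inequality and Lemma \ref{MS}, the inner mean in \eqref{avg} is, for
$\theta\ne0$,
\[
\ll\biggl(\frac{X^{-2\delta_\theta}}{\delta_\theta}
+q^3T^{-\delta_\theta/6}\biggr)^{1/4}
\ll|\theta|^{-1/2}X^{-\theta^2/8}+qT^{-\theta^2/96}.
\]
The singularity at $\theta=0$ is integrable, and integration over $\theta$ gives
\[
\frac1T\int_T^{2T}E(t)\,dt\ll(\log X)^{-1/4}+q(\log T)^{-1/2}.
\]
In view of \eqref{red}, there is a $T_1=T_1(X)\ge8$ such that
\[
\int_T^{2T}|\te_m(\s+it)-P_X(t)|\,dt\ll_mT(\log X)^{-1/4}\qquad(T\ge T_1).
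\]
Finally, split $[0,T]$ into the intervals $[2^{-j}T,2^{1-j}T]$ with $j\ge1$ and
$2^{-j}T\ge T_1$, and a remaining part of $[0,2T_1]$. The integrand is bounded on
$[0,2T_1]$ by Lemma \ref{LW}, so summation proves the proposition.
\end{proof}

\section{\textbf{Proof of Proposition \ref{P2}}}

Put $r_p=p^{-\s}(\log p)^{-m}$. Since $\s<1$, we have $r_p\gg_{\s,m}1/p$. Since
$\s\ge1/2$, we have $r_p^2\le p^{-1}(\log p)^{-2m}$, and this bound is summable
even over all integers $\ge2$. Thus
\begin{equation}\label{sums}
\sum_pr_p=\infty,\qquad\sum_pr_p^2<\infty.
\end{equation}
Moreover, for $|z|=1$,
\begin{equation}\label{lin}
|g_p(z)-r_pz|\le\frac{r_p}{\sqrt2}\sum_{k\ge2}\frac1{k^2}\le\frac{r_p}2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P2}]
As in Riemann's rearrangement theorem, we always step toward the target. Let $p_n$
be the $n$-th prime, and let $b_0=a$. Given $b_{n-1}$, choose $w_{p_n}$ of modulus
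one with $b_{n-1}=|b_{n-1}|w_{p_n}$, and put $b_n=b_{n-1}-g_{p_n}(w_{p_n})$. We
must show that $b_n\to0$. By \eqref{lin},
\[
|b_n|\le\bigl||b_{n-1}|-r_{p_n}\bigr|+\tfrac12r_{p_n}
\le\max\bigl\{|b_{n-1}|-\tfrac12r_{p_n},\ \tfrac32r_{p_n}\bigr\}.
\]
Let $\e>0$. As $r_p\to0$, there is an $n_0$ such that
\[
|b_n|\le\max\bigl\{|b_{n-1}|-\tfrac12r_{p_n},\ \e\bigr\}\qquad(n\ge n_0).
\]
Because $\sum_pr_p$ diverges, this forces $|b_n|\le\e$ for some $n\ge n_0$. The
same inequality then gives $|b_n|\le\e$ for all later $n$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T2}}}

This step is Bohr's argument, as in \cite{EI2021}. We shorten it by using a
Lipschitz test function, a device taken from \cite{K2021} and \cite{E2021}. Let
$z_p$ be independent random variables, uniformly distributed on the unit circle,
and put $S_X=\sum_{p\le X}g_p(z_p)$. We recall the Kronecker--Weyl theorem in the
form we need.

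\begin{lemma}\label{KW}
For every $X\ge2$ and every continuous function $\varphi\colon\CC\to\CC$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\varphi(P_X(t))\,dt=\EE\,\varphi(S_X).
\]
\end{lemma}

\begin{proof}
More generally, the mean value of $\Phi((p^{-it})_{p\le X})$ is
$\EE\,\Phi((z_p)_{p\le X})$ for every continuous function $\Phi$ on the torus. For
monomials $\prod_{p\le X}z_p^{k_p}$ with integers $k_p$ this follows from unique
factorization, and their linear combinations are uniformly dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $a\in\CC$ and $\e>0$. By Proposition \ref{P2} and \eqref{sums}, we can fix $Y$
such that
\[
\Bigl|\sum_{p\le Y}g_p(w_p)-a\Bigr|<\e,
\qquad
\frac94\sum_{p>Y}r_p^2\le\e^2.
\]
The event $A=\{|S_Y-a|<\e\}$ corresponds to a nonempty open subset of a
finite-dimensional torus, so $\PP(A)>0$. Let $X>Y$ be an integer. The variables
$g_p(z_p)$ are independent, have mean zero, and satisfy
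$|g_p(z_p)|\le\frac32r_p$ by \eqref{lin}. Hence $\EE|S_X-S_Y|^2\le\e^2$, and
$S_X-S_Y$ is independent of $A$. For $\varphi(w)=\max\{0,3\e-|w-a|\}$, it follows
that
\[
\EE\,\varphi(S_X)\ge\EE\bigl[\mathbf 1_A\,(2\e-|S_X-S_Y|)\bigr]\ge\e\,\PP(A).
\]
Since $|\varphi(w)-\varphi(w')|\le|w-w'|$, Lemma \ref{KW} and Proposition
\ref{P1} now give
\[
\liminf_{T\to\infty}\frac1T\int_0^T\varphi(\te_m(\s+it))\,dt
\ge\e\,\PP(A)-O_m\bigl((\log X)^{-1/4}\bigr).
\]
The event $A$ does not depend on $X$, so the right-hand side is positive for large
$X$. As $\varphi$ is bounded, there are arbitrarily large $t$ with
$\varphi(\te_m(\s+it))>0$, that is, with $|\te_m(\s+it)-a|<3\e$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T1}}}\label{S5}

We first supply the proof that was postponed in the introduction.

\begin{proof}[Proof of Lemma \ref{LW}]
Fix $H>0$, and let $s=\alpha+it$ lie in the rectangle $1/2\le\alpha\le2$,
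$0\le t\le H$. The function $(s-1)\zeta(s)/\prod_{0<\gamma\le H}(s-\rho)$ has
neither zeros nor poles there. For a suitable holomorphic logarithm $h$ of this
function, and for $t>0$ not an ordinate, we have
\begin{equation}\label{fact}
\log\zeta(s)=h(s)-\Log(s-1)+\sum_{0<\gamma\le H}\Log(s-\rho),
\end{equation}
where $\Log$ is the principal branch. Indeed, both sides are logarithms of
$\zeta(s)$ that are continuous along the edge $\alpha=2$ and along the horizontal
segments. It follows that, uniformly for $0\le t\le H$,
\[
|\log\zeta(\alpha+it)|\ll_H1+\bigl|\log|\alpha-1|\bigr|
+\sum_{0<\gamma\le H}\bigl|\log|\alpha-\beta|\bigr|
\]
in the rectangle, while $\log\zeta(\alpha+it)\ll2^{-\alpha}$ for $\alpha\ge2$. So
$G(t)=i\te_m(\s+it)$ is bounded on $[0,H]$, and one-sided limits in $t$ may be
taken under the integral sign in \eqref{def}.

By our choice of branch, $G$ is continuous from the right at $0$ and from the left
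at each ordinate. When $t$ increases through $\gamma$, the term
$\Log(\alpha+it-\rho)$ jumps by $2\pi i$ if $\alpha<\beta$, and is continuous if
$\alpha>\beta$. By \eqref{def}, a zero with $\beta>\s$ thus contributes
$-2\pi(\beta-\s)^m/m!$ to the jump of $G$, and the other zeros contribute nothing.
When $\Im s$ is positive and not an ordinate,
\[
\te_m(s)=\frac1{(m-1)!}\int_0^\infty x^{m-1}\log\zeta(s+x)\,dx
\]
is holomorphic with derivative $-\te_{m-1}(s)$, so $G'(t)=\te_{m-1}(\s+it)$. This
derivative is integrable on $[0,H]$: it is bounded if $m\ge2$, and \eqref{fact}
applies if $m=1$. Writing $G(t)-G(0)$ as the integral of $G'$ plus the sum of the
jumps, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that only finitely many zeros satisfy $\beta>\s$. By Lemma \ref{LW} with
$m=1$, there are $T_0>0$ and $b\in\CC$ such that
\[
\int_0^t\log\zeta(\s+iu)\,du=i\te_1(\s+it)+b\qquad(t\ge T_0).
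\]
Theorem \ref{T2} gives the first assertion.

If (I) holds, the sum in Lemma \ref{LW} is empty. Since $c_m(\s)=i^m\te_m(\s)$,
induction on $m$ yields $\eta_m(\s+it)=i^m\te_m(\s+it)$ for $t\ge0$. Hence (II)
follows from Theorem \ref{T2}.

Suppose finally that (I) fails. Since the nontrivial zeros are nonreal and
symmetric about the real axis, there is a zero $\beta_0+i\gamma_0$ with
$\beta_0>\s$ and $\gamma_0>0$. Lemma \ref{LW} with $m=1$ gives
\[
\Re\eta_1(\s+it)\ge2\pi(\beta_0-\s)-\Im\te_1(\s+it)\qquad(t>\gamma_0).
\]
Each $P_X$ has mean value $\EE S_X=0$ by Lemma \ref{KW}. Letting $X\to\infty$ in
Proposition \ref{P1} with $m=1$, we see that $\int_0^T\te_1(\s+it)\,dt=o(T)$.
Therefore
\[
\Re\eta_2(\s+iT)\ge\bigl(2\pi(\beta_0-\s)+o(1)\bigr)T.
\]
By repeated integration, $\Re\eta_m(\s+it)\to+\infty$ as $t\to\infty$, for every
$m\ge2$. Consequently all values of $\eta_m(\s+it)$ with negative real part lie on
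the arc $\{\eta_m(\s+it)\mid0\le t\le T_2\}$, for some $T_2$. This arc is compact,
and it is of class $C^1$ because $\eta_{m-1}(\s+it)$ is continuous in $t$. It is
thus a closed set of area zero, and cannot be dense in the left half-plane. So
(II) fails.
\end{proof}

\section{\textbf{Note}}

The ingredients of Section 2 are classical. Littlewood \cite{L1924} bounded the
mean of $\log|\zeta|$ through the second moment. Borchsenius and Jessen
\cite{BJ1948} passed by function theory from the mean convergence of the Euler
product to results on $\log\zeta(s)$ strictly to the right of the critical line.
The growth of $\Re\eta_m$ used in Section \ref{S5} is known in a sharper form
\cite[Section 2.1]{I2019}. What we add is that Backlund's method, integrated along
the radius of a tangent disc and averaged over $t$, carries the approximation all
the way to $\s=1/2$. In a similar spirit, but by a different method,
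Radziwi{\l}{\l} and Soundararajan \cite{RS2017} proved Selberg's central limit
theorem for $\log|\zeta(1/2+it)|$ without zero density estimates.

Theorems \ref{T1} and \ref{T2} are obtained here at their full strength.
Proposition \ref{P1}, however, is quantitatively weaker than
\cite[Theorem 5]{I2019}, which treats higher moments and allows $X$ to be a power
of $T$. That uniformity matters for large deviations, but denseness does not
require it. Our argument also depends on the integration over $\alpha$, so it says
nothing about the denseness of $\log\zeta(1/2+it)$ itself.

\end{document}
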